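\documentclass[11pt]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\SL}{\mathrm{SL}_2}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\arctanh}{arctanh}

\begin{document}

\noindent{\Large\bfseries Fewer questions for length spectra and smaller isospectral sets}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\bf Abstract.}
The length spectrum of a closed hyperbolic surface of genus $g$ can be determined with $g^{(8+o(1))g}$ questions, and it is shared by at most $g^{(8+o(1))g}$ surfaces. This improves Parlier's bound $g^{154g}$ for large genus. When there are few very short geodesics, $8$ can be replaced by $2$. Without very short geodesics, the exponent $2$ already follows from knowing a set that contains the lengths, and in that form it is optimal. The main new tool is an entropy argument based on growth in $\SL(\R)$.

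\section{Introduction}

This article is concerned with how much of a closed orientable hyperbolic surface $X$ can be recovered from its length spectrum $\Lambda(X)$, the multiset of lengths of its primitive closed geodesics. We study two problems from \cite{Parlier}. A \emph{question} consists of a finite list $\mathcal L$ of numbers, repetitions allowed. Its answer is the least element of the multiset $\Lambda\setminus\mathcal L$. Questions may depend on the genus and on earlier answers.

\medskip
\noindent{\bf Problem 1:} {\it Find the least number $Q(g)$ of questions that always suffices to identify a length spectrum of genus $g$.}

\medskip
\noindent{\bf Problem 2:} {\it Find the largest number $N(g)$ of pairwise non-isometric surfaces of genus $g$ with a common length spectrum.}

\medskip
Isospectral sets are finite by a theorem of McKean \cite{McKean}, and Wolpert \cite{Wolpert} proved that a generic surface is alone in its isospectral set. Non-trivial examples come from the constructions of Vign\'eras \cite{Vigneras} and Sunada \cite{Sunada}. Using the latter, Brooks, Gornet and Gustafson \cite{BGG} found isospectral sets of size $g^{c\log g}$. In the other direction, Buser \cite[Chapter 13]{Buser} proved $N(g)\le e^{720g^2}$. Parlier \cite{Parlier} bounded both $Q(g)$ and $N(g)$ by $g^{154g}$, and by $g^{115g}$ for large $g$. To our knowledge these are the best upper bounds so far.

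Our result on Problem 1 is the following.

\begin{theorem}\label{thm:questions}
As $g\to\infty$, we have $Q(g)\le g^{(8+o(1))g}$.
\end{theorem}

The proof lists all surfaces compatible with the answers, so it also applies to Problem 2.

\begin{theorem}\label{thm:count}
As $g\to\infty$, we have $N(g)\le g^{(8+o(1))g}$.
\end{theorem}

Three quarters of this exponent are due to very short geodesics.

\begin{theorem}\label{thm:few}
For every $\varepsilon>0$ there is $\delta>0$ such that the following holds for large $g$. If a length spectrum of genus $g$ has at most $\delta g$ entries in $(0,g^{-\delta}]$, then it can be identified with at most $g^{(2+\varepsilon)g}$ questions, and it is shared by at most $g^{(2+\varepsilon)g}$ surfaces.
\end{theorem}

The hypothesis holds, for instance, for all covers of large degree of a fixed surface. When there are no very short geodesics at all, we need neither the multiplicities nor the exact set of lengths. Throughout the article we set
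$$L_g:=14\log(4g).$$

\begin{theorem}\label{thm:set}
For all $\varepsilon,\lambda>0$ there is $\delta>0$ such that the following holds for large $g$. Let $E\subset\R$ have at most $g^\lambda$ elements. Then there are at most $g^{(2+\varepsilon)g}$ surfaces $X$ of genus $g$ with systole greater than $g^{-\delta}$ such that all entries of $\Lambda(X)$ up to $L_g$ lie in $E$.

The exponent is optimal. For large $g$ there is a set $E$ with at most $g^{15}$ elements for which there are at least $g^{(2-\varepsilon)g}$ such surfaces, all with systole larger than an absolute constant.
\end{theorem}

The growth rate $g^{2g}$ also counts the arithmetic surfaces of genus $g$ \cite{BGLS}, and the balls needed to cover the thick part of moduli space \cite{FKM}. Theorem \ref{thm:set} says that any polynomial supply of lengths allows no more surfaces than that, up to a factor $g^{o(g)}$.

These results do not find the true growth of $Q(g)$ or $N(g)$, and the gap to $g^{c\log g}$ remains open. We were not able to replace $8$ by $2$ for all surfaces. Theorem \ref{thm:set} shows that going below $2$ requires more information than a set of polynomial size containing the lengths. We also make no attempt to quantify the terms $o(1)$, so the explicit bound of \cite{Parlier} is not superseded in small genus.

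The approach of \cite{Buser,Parlier} is to choose curves whose lengths determine the surface, and to select each length from the spectrum. Every selection costs a power of $g$. We show that, away from very short geodesics, almost all of this cost can be avoided. A surface is encoded by matrices on the edges of a graph. If these matrices varied substantially over an isospectral set, then their products along paths would take more values than the spectrum has room for. The proof combines the product theorem in $\SL(\C)$ \cite{EK,Chang,Helfgott,BGT}, used as in the flattening argument of Bourgain and Gamburd \cite{BG}, with the idea of conditioning on a few random coordinates to remove correlations \cite{Montanari,RT}.

Twists along very short geodesics need a different argument. From \cite{Parlier} we borrow the ideas of removing the lengths already accounted for, and of applying a theorem of Przytycki \cite{Przytycki} to the next shortest curve. That curve can cross several short geodesics, so its length may involve several unknown twists. We therefore keep track of algebraic varieties of twist parameters and count with B\'ezout's inequality.

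\medskip
\noindent{\bf Organization.}
Section \ref{sec:prelim} collects standard facts. Section \ref{sec:spines} counts the large pieces of a surface cut along its short geodesics. It relies on a counting theorem for matrices whose proof uses no hyperbolic geometry and is given in Appendix \ref{app}. Section \ref{sec:thin} deals with twists. The counting statements are proved in Section \ref{sec:iso}, and the statements about questions in Section \ref{sec:questions}.

\section{Preliminaries}\label{sec:prelim}

We write $\M_g$ for the moduli space of genus $g$. The letter $C$ denotes absolute constants, which may change from line to line, and $C_D$ denotes constants depending only on $D$. The genus is always large in terms of all other parameters.

We use the following facts about collars \cite[Chapter 4]{Buser}. A simple closed geodesic $\alpha$ of length $\ell_\alpha$ has an embedded collar extending to distance
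$$\omega_\alpha=\arcsinh\big(1/\sinh(\ell_\alpha/2)\big)$$
on each side, and disjoint geodesics have disjoint collars. Primitive geodesics of length at most $2\arcsinh 1$ are simple and pairwise disjoint. They satisfy
$$\log(1/\ell_\alpha)\le\omega_\alpha\le\log(1/\ell_\alpha)+2,\qquad \ell_\alpha\sinh\omega_\alpha\ge1,\qquad \ell_\alpha\cosh\omega_\alpha\le3.$$
The last quantity is the length of each boundary curve of the collar. A point outside the open collars of these geodesics is called \emph{thick}. The injectivity radius at a thick point is at least $\arcsinh 1$.

We need three further known results.

\begin{lemma}[{\cite[Lemma 6.6.4]{Buser}, in the form given in \cite{Parlier}}]\label{lem:countcurves}
A surface in $\M_g$ has at most $(g-1)e^{L+6}$ primitive closed geodesics of length at most $L$.
\end{lemma}

\begin{lemma}[\cite{Kerckhoff}]\label{lem:convex}
The length of a closed geodesic that crosses a simple closed geodesic $\alpha$ is a strictly convex function of the twist along $\alpha$.
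\end{lemma}

\begin{lemma}[\cite{Przytycki}]\label{lem:arcs}
On a punctured surface of Euler characteristic $\chi<0$, a family of pairwise non-homotopic essential simple arcs, any two of which intersect at most once, has at most $2|\chi|(|\chi|+1)$ elements.
\end{lemma}

The next lemma will provide reference frames at thick points.

\begin{lemma}\label{lem:loops}
Let $X=\Hyp/\Gamma\in\M_g$, and let $o\in\Hyp$ lie over a thick point.
\begin{enumerate}
\item[(i)] There are $F,F'\in\Gamma$ without a common fixed point in $\PP^1(\C)$, each moving $o$ by at most $4\log(4g)$.
\item[(ii)] If $1\ne\beta\in\Gamma$ and $\beta^j$ moves $o$ by at most $L$, then $|j|\le Ce^L$.
\end{enumerate}
\end{lemma}

\begin{proof}
A disk of radius $s=\log(4g)$ has larger area than $X$, so some $F\neq1$ moves $o$ by at most $2s$. Let $Z$ be the maximal cyclic subgroup containing $F$. In the cylinder $\Hyp/Z$, with core length $\ell$, the injectivity radius $r$ at distance $d$ from the core satisfies $\sinh r=\sinh(\ell/2)\cosh d$. At $o$ this is at least $1$. After moving a distance $s$ away from the core it is at least $\cosh s$. So the ball of radius $2s$ about $o$ in the cylinder contains an embedded disk of radius $s$, and cannot inject into $X$. Hence some $F'\notin Z$ moves $o$ by at most $4s$. This proves (i).

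For (ii), the points $\beta^io$ with $0\le i\le|j|$ lie within distance $L$ of $o$ and are $2\arcsinh1$-separated. Now compare areas.
\end{proof}

Given $\delta\in(0,1)$, we call a primitive geodesic \emph{short} if its length is at most $g^{-\delta}$. Then $\omega_\alpha\ge\delta\log g$ for short $\alpha$, and $\omega_\alpha\le\delta\log g+2$ for all other simple closed geodesics. The components of $X$ cut along its short geodesics are the \emph{pieces} of $X$. Given an integer $D\ge2$, a piece is \emph{large} if $|\chi|\ge D$ and \emph{small} otherwise.

\section{Spines and connections}\label{sec:spines}

We describe the large pieces by matrices attached to graphs with many more edges than vertices. Graphs are finite and have no isolated vertices. They may be disconnected and may have loops and multiple edges.

\subsection{Connections}

\begin{definition}
A \emph{connection} $M$ on a graph assigns a matrix $M_e\in\SL(\R)$ to each oriented edge $e$, with inverse matrices for opposite orientations. For a path $p=e_1\cdots e_l$ we set $M_p=M_{e_l}\cdots M_{e_1}$.

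The connection is \emph{non-elementary} if the following holds for every choice of finite sets $Z_u\subset\PP^1(\C)$, one for each vertex $u$: at most $\sum_u|Z_u|$ edges have an orientation $e$, say from $u$ to $w$, with $M_eZ_u\cap Z_w\neq\emptyset$.
\end{definition}

The following theorem is the main tool of the article. It is proved in Appendix \ref{app}.

\begin{theorem}\label{thm:connections}
For every $\eta>0$ there are $m,D_0,R_0$ with the following property. Let $\G$ be a graph with $v$ vertices and $n\ge D_0v$ edges, and let $R\ge R_0$. Let $S$ be a set of non-elementary connections on $\G$ such that
$$\big|\{M_p: M\in S\}\big|\le R$$
for every path $p$ with at most $m$ edges. Then $|S|\le R^{\eta n}$.
\end{theorem}

Applying the hypothesis to single edges only gives $R^n$.

\subsection{Spines with few vertices}

\begin{lemma}\label{lem:spine}
Let $Y$ be a large piece, and put $W=\delta\log g+2$. There is a connected graph $\G$ with a map to $Y$ such that:
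\begin{enumerate}
\item[(i)] $\G$ has at most $|\chi(Y)|/D$ vertices, all mapped to thick points;
\item[(ii)] each edge is mapped to a path of length at most $CDW$;
\item[(iii)] the map is surjective on $\pi_1$ and an isomorphism on $H_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Remove from $Y$ the open $(\omega_c-1)$-neighborhood of each boundary curve $c$, and give the result $Y'$ its path metric. Every point of $Y'$ is within distance $W$ of a thick point, and the disk of radius $\arcsinh1$ about a thick point lies in $Y'$.

Let $s=C_1DW$, with $C_1$ a large absolute constant, and let $\mathcal N$ be a maximal $s$-separated set of thick points. Suppose $|\mathcal N|\ge2$. Then a minimizing path of length $s/2$ starts at each point of $\mathcal N$. Mark points on it at intervals $2W+2$, and take a thick point within distance $W$ of each. This exhibits at least $s/(CW)$ disjoint disks of radius $\arcsinh1$ in the open ball of radius $s/2$. These balls are disjoint, so comparing areas gives $|\mathcal N|\le|\chi(Y)|/D$ when $C_1$ is large. The same bound is clear if $|\mathcal N|=1$.

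Triangulate $Y'$ with edges of length at most $1$ and with $\mathcal N$ among the vertices. From each vertex add a path of length at most $s+W+1$ to $\mathcal N$, in general position. In the resulting cell decomposition, each edge has length at most $s+W+1$, and each vertex is joined to $\mathcal N$ by an edge path of at most that length. Choose a spanning forest of shortest edge paths, rooted at $\mathcal N$. If $Y$ is closed, remove one open face.

The forest contains no cycle. So the dual graph, with one extra vertex for the outside, has a spanning tree dual to edges not in the forest. Collapsing the faces along this tree retracts the surface onto a graph that contains the forest. Contract each tree of the forest to its root. We obtain a graph with vertex set $\mathcal N$ that satisfies (iii), and whose edges are represented by paths of length at most $3(s+W+1)$.
\end{proof}

By (iii), if $\G$ has $v$ vertices, then it has $v+|\chi(Y)|$ edges, or one more if $Y$ is closed.

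\subsection{Counting large pieces}

\begin{proposition}\label{prop:large}
For all $\varepsilon,\lambda>0$ there is $D$ such that the following holds for all sufficiently small $\delta$ and all large $g$. Let $E\subset\R$ have at most $g^\lambda$ elements, and let $\chi_1,\dots,\chi_s\ge D$. Consider the ordered lists $(Y_1,\dots,Y_s)$, with $|\chi(Y_i)|=\chi_i$, of distinct pieces of a surface $X\in\M_g$ whose primitive lengths up to $L_g$ lie in $E$. Up to orientation-preserving isometries of the $Y_i$, there are at most
$$g^{\chi_1+\dots+\chi_s+\varepsilon g}$$
such lists.
\end{proposition}

\begin{proof}
Put $\lambda'=8\lambda+121$, $R=g^{\lambda'}$ and $\eta=\varepsilon/(12\lambda')$. Let $m$ and $D_0$ be given by Theorem \ref{thm:connections}, and take $D\ge D_0$ large. Take $\delta$ so small that any path of at most $m$ edges in a graph of Lemma \ref{lem:spine} has length at most $\log(4g)$.

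\medskip
\noindent{\it The graph.}
Let $\G$ be the disjoint union of the graphs $\G_i$ of the $Y_i$. The graph $\G_i$ has $v_i\le\chi_i/D$ vertices and $n_i$ edges, where $\chi_i\le n_i\le(1+2/D)\chi_i$. Its edges form a multiset of pairs of vertices. So, given $v_i$ and $n_i$, the number of possibilities for $\G_i$ is at most
$$\binom{\chi_i^2+n_i}{n_i}\le\big(e(\chi_i+1)\big)^{n_i}\le(6g)^{n_i}.$$
Since $\sum\chi_i\le2g$, there are at most $C^g g^{\sum\chi_i+4g/D}$ possibilities for $\G$. Fix one. It has $v\le2g/D$ vertices and $n$ edges, with $Dv\le n\le4g$.

\medskip
\noindent{\it The connection.}
For each vertex $u$, choose an orientation-preserving universal covering $\pi_u:\Hyp\to X$, with deck group $\Gamma_u$, and a point $o_u$ over $u$. For an edge $e$ from $u$ to $w$, lift $e$ by $\pi_u$ starting at $o_u$. Let $M_e$ be the isometry with $\pi_wM_e=\pi_u$ that takes the endpoint of this lift to $o_w$. Choosing signs gives a connection $M$. The matrices of closed paths at a vertex of $\G_i$ form a Fuchsian group whose quotient has convex core $Y_i$. So $M$ determines the list.

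This connection is non-elementary. Given sets $Z_u$, form a graph with vertices $(u,z)$, where $z\in Z_u$. For each edge of $\G$ having an orientation $e$ with $M_eZ_u\cap Z_w\ne\emptyset$, add a single edge from some $(u,z)$ to $(w,M_ez)$. The new graph maps to $\G$ injectively on edges, and hence injectively on $H_1$. If it had more edges than vertices, one of its components would have first Betti number at least $2$. By Lemma \ref{lem:spine}(iii), its fundamental group would have non-cyclic image in some $\Gamma_u$. But this image fixes a point of $\PP^1(\C)$, which is impossible.

\medskip
\noindent{\it The frames.}
By Lemma \ref{lem:loops}(ii), an element of $\Gamma_u$ that moves $o_u$ by at most $L_g$ has its trace in the set
$$\mathcal T=\{\pm2\cosh(j\ell/2):\ \ell\in E,\ 0\le j\le Ce^{L_g}\}\cup\{\pm2\}.$$
This set has at most $g^{\lambda+15}$ elements.

At each vertex take $F_u,F'_u\in\Gamma_u$ as in Lemma \ref{lem:loops}(i), lifted to $\SL(\R)$. This pair is irreducible. So the traces of $F_u$, $F'_u$ and $F_uF'_u$ determine it up to conjugacy in $\mathrm{GL}_2(\R)$, which leaves at most two classes under $\SL(\R)$. By changing $\pi_u$, we can assume that the pair belongs to a fixed list of at most $2|\mathcal T|^3\le R$ pairs. There are at most $R^v\le g^{2\lambda'g/D}$ choices for all the pairs. Fix them too, and let $S$ be the set of connections that arise with these choices.

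Let $p$ be a path from $u$ to $w$ with at most $m$ edges. The element $K=M_pF_uM_p^{-1}$ belongs to $\Gamma_w$ and moves $o_w$ by at most $6\log(4g)$. Therefore the traces of
$$K,\qquad KF_w,\qquad KF'_w,\qquad KF_wF'_w$$
lie in $\mathcal T$. They determine $K$, because $1,F_w,F'_w,F_wF'_w$ is a basis of the space of $2\times2$ matrices. The same holds for $M_pF'_uM_p^{-1}$, and these two conjugates determine $M_p$ up to sign. So $M_p$ takes at most $2|\mathcal T|^8\le R$ values on $S$.

Theorem \ref{thm:connections} now gives $|S|\le R^{\eta n}\le g^{\varepsilon g/3}$. For large $D$, the product of the three counts is within the stated bound.
\end{proof}

\section{Recovering twists along short geodesics}\label{sec:thin}

By a \emph{cut surface} $Y$ we mean the collection of pieces of some $X\in\M_g$, together with the pairing of their boundary curves. Suppose there are $k$ short geodesics and $s$ pieces, and set
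$$b=b(Y)=k-s+1.$$
This is the dimension of the subspace of $H_1(X;\mathbb Z/2)$ spanned by the short geodesics, so $b\le g$. Pasting with twists $t=(t_\alpha)\in\R^k$ gives marked surfaces $X_t$. Every surface with cut surface $Y$ is isometric to $X_t$ for some $t$ in the box $\B=\prod_\alpha[0,\ell_\alpha]$.

The aim of this section is the following result. The terms $o(\cdot)$ in this section depend only on $g$ and $\delta$.

\begin{proposition}\label{prop:twists}
Let $Y$ be a cut surface and $\Lambda$ a length spectrum. With at most $g^{k+b+o(g)}$ questions to $\Lambda$, one can produce a set of at most $g^{k+b+o(g)}$ points that contains every $t\in\B$ with $\Lambda(X_t)=\Lambda$.
\end{proposition}

\subsection{Arcs between short geodesics}

Let $U$ be a non-empty set of the geodesics along which we paste, and let $Y_U$ be $X_t$ cut along $U$. It depends only on the twists outside $U$. If $a$ is an orthogeodesic of $Y_U$ from a boundary curve $c$ to a boundary curve $c'$, its \emph{reduced length} is
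$$|a|=\ell(a)-\omega_c-\omega_{c'}\ge0.$$
Let $y_c$ be half the least reduced length of an orthogeodesic from $c$ to itself.

\begin{lemma}\label{lem:ortho}
The following hold in $Y_U$, for $x\ge0$ and $\rho\ge2$.
\begin{enumerate}
\item[(i)] Every orthogeodesic $a$ starting on $c$ satisfies $y_c\le|a|+2$.
\item[(ii)] We have $y_c\le\log(4\pi g)$, and at most $Cge^{-\rho/2}$ boundary curves have $y_c>\rho$.
\item[(iii)] At most $Ce^x$ orthogeodesics from a given $c'$ have reduced length at most $x$.
\item[(iv)] At most $Ce^x$ orthogeodesics from a given $c'$ to a given $c$ have reduced length at most $y_c+x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (i) is clear if $a$ ends on $c$. Otherwise follow $a$ until it meets the collar at its far end, go once around that collar, and return. This is an essential arc from $c$ to itself of length at most $2\omega_c+2|a|+3$, which gives (i).

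By (i) and the definition of $y_c$, the open $(\omega_c+y_c)$-neighborhood of $c$ is an embedded annulus that meets no other boundary curve. Its area is $\ell_c\sinh(\omega_c+y_c)\ge e^{y_c}$, so $y_c\le\log(4\pi g)$. Again by (i), the annuli of widths $\omega_c+y_c/2-1$ about the curves with $y_c>\rho$ are disjoint. Each has area at least $e^{\rho/2-1}$. This proves (ii).

For (iv), pass to the cover of $Y_U$ associated to $c'$. The orthogeodesics in question lift to arcs from the closed lift of $c'$ to distinct non-closed lifts of $c$. The $(\omega_c+y_c)$-neighborhoods of these lifts of $c$ are disjoint strips. Each strip contains a disk of radius $1/2$ that lies within distance $\omega_{c'}+x+1$ of the closed lift of $c'$. The region within that distance has area at most $\ell_{c'}\sinh(\omega_{c'}+x+1)\le Ce^x$, and (iv) follows. For (iii), use the same argument with the lifts of the ordinary collars of all boundary curves.
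\end{proof}

Set $\rho=\sqrt{\log g}$. A short geodesic is \emph{regular} if both of its copies have $y_c\le\rho$ in the fully cut surface $Y$. The same inequalities then hold in every $Y_U$ in which these copies are boundary curves. By (ii), the number $k_0$ of irregular short geodesics is $o(g)$.

\subsection{The next shortest curve}

Put $z_\alpha=e^{t_\alpha/2}$, and regard $\B$ as a subset of $(\C^*)^k$. The holonomy of a closed curve $\gamma$ in $X_t$ is a product of constant matrices and of matrices $\mathrm{diag}(z_\alpha,z_\alpha^{-1})^{\pm1}$, one for each crossing. Hence
$$f_\gamma=2\cosh\big(\ell_{X_t}(\gamma)/2\big)$$
is a Laurent polynomial in the $z_\alpha$. Its exponents in $z_\alpha$ are bounded in absolute value by the number of times $\gamma$ crosses $\alpha$.

Let $V\subset(\C^*)^k$ be an irreducible variety of positive dimension that meets $\B$. Let $U=U(V)$ be the set of $\alpha$ for which $z_\alpha$ is not constant on $V$. The surface $Y_U$ is the same for all $t\in V\cap\B$. We call a curve $\gamma$ \emph{active} if $f_\gamma$ is not constant on $V$. An active curve must cross $U$. By Lemma \ref{lem:convex}, a curve that crosses exactly one element of $U$, any number of times, is active.

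Let $\alpha\in U$ have copies $c^-$ and $c^+$. Join the shortest orthogeodesics from $c^-$ to itself and from $c^+$ to itself by two subarcs of $\alpha$. The resulting curve crosses $\alpha$ twice and crosses no other element of $U$. So, for all $t\in V\cap\B$,
\begin{equation}\label{eq:active}
\text{some active curve has length at most }\ 4\omega_\alpha+2y_{c^-}+2y_{c^+}+1.
\end{equation}

A \emph{candidate} for $V$ is a curve that is a shortest active curve of $X_t$ for some $t\in V\cap\B$. Candidates are primitive, because a root of an active curve is active.

\begin{lemma}\label{lem:candidates}
A candidate crosses $U$ at most $C/\delta$ times, and it is of one of three types.
\begin{itemize}
\item Type I: it has exactly two crossings with $U$, both on regular geodesics.
\item Type II: exactly one of its crossings with $U$ is on a regular geodesic.
\item Type III: none of its crossings with $U$ is on a regular geodesic.
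\end{itemize}
The numbers of candidates of these types are at most $g^{1+o(1)}$, $g^{2+o(1)}$ and $g^{C/\delta}$ respectively.
\end{lemma}

\begin{proof}
Let $\gamma$ be a shortest active curve of $X_t$. Suppose it crosses $\alpha_1,\dots,\alpha_r\in U$ in this cyclic order. Let $a_i$ be the orthogeodesic of $Y_U$ homotopic to the arc of $\gamma$ from the $i$-th crossing to the next.

\medskip
\noindent{\it Step 1: the sequence $(a_i)$ leaves at most $C^r$ possibilities for $\gamma$.}
Consider a crossing with $\alpha\in U$, at a point $P$ and with angle $\theta$. Orient $\alpha$ so that $\cos\theta\le0$, and view $\gamma$ and $\alpha$ as loops at $P$. The formula for the product of two hyperbolic elements with crossing axes gives
$$\tfrac12f_{\gamma\alpha^j}=\cosh\tfrac{\ell(\gamma)}2\cosh\tfrac{j\ell_\alpha}2+\sinh\tfrac{\ell(\gamma)}2\sinh\tfrac{j\ell_\alpha}2\cos\theta.$$
This formula is valid for all real twists, with the corresponding angle. So
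$$f_\gamma+f_{\gamma\alpha^2}=2\cosh(\ell_\alpha/2)f_{\gamma\alpha}$$
identically. Thus $\gamma\alpha^j$ is active for $j=1$ or $j=2$, and it is then no shorter than $\gamma$. This gives
$$|\cos\theta|\le\frac{\tanh(j\ell_\alpha/4)}{\tanh(\ell(\gamma)/2)}\le\ell_\alpha,$$
where we used $\ell(\gamma)\ge2\omega_\alpha$.

Lift to $\Hyp$ and project orthogonally onto the lift of $\alpha$ through $P$. The lift of $\gamma$ projects to within distance $\arctanh|\cos\theta|\le2\ell_\alpha$ of $P$. The next lift of an element of $U$ crossed by $\gamma$ is disjoint from its translate by $\alpha$, so it projects to an interval of length at most $\ell_\alpha$. This interval contains the foot of the common perpendicular and meets the projection of the lift of $\gamma$. So the feet of the orthogeodesics before and after the crossing are each within $3\ell_\alpha$ of $P$.

It follows that $\gamma$ is homotopic to the concatenation of the $a_i$ with segments along the $\alpha_i$ of lengths at most $6\ell_{\alpha_i}$. Given the $a_i$, the signed length of such a segment is a constant, plus or minus $t_{\alpha_i}$, plus an integer multiple of $\ell_{\alpha_i}$. These integers determine the class of $\gamma$. As $t$ ranges over $\B$, each of them takes at most $C$ values.

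\medskip
\noindent{\it Step 2: the case $r=1$.}
Every curve that crosses $U$ exactly once is active. So the arc of $\gamma$ in $Y_U$ is a shortest path between its endpoints. Such paths are simple, and two of them cross at most once. This holds even if they come from different $t$ and different elements of $U$, since they all lie in $Y_U$. Applying Lemma \ref{lem:arcs} to each component of $Y_U$ leaves at most $Cg^2$ possibilities for $a_1$. These candidates are of type II or III.

\medskip
\noindent{\it Step 3: the case $r\ge2$.}
Let $y_i^-$ and $y_i^+$ be the values of $y_c$ on the incoming and outgoing sides of the $i$-th crossing. We have $\ell(\gamma)\ge\sum_i(2\omega_{\alpha_i}+|a_i|)$. Averaging the bounds \eqref{eq:active} for $\alpha_1$ and $\alpha_2$ gives
\begin{equation}\label{eq:budget}
\sum_{i\ge3}2\omega_{\alpha_i}+\sum_{i\ge 1}|a_i|\le y_1^-+y_1^++y_2^-+y_2^++1.
\end{equation}
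The right side is at most $C\log g$. So $r\le C/\delta$, and by Lemma \ref{lem:ortho}(iii) there are at most $g^{C/\delta}$ candidates altogether.

Now suppose some crossing is on a regular geodesic, and label it as the first. Then $y_1^\pm\le\rho$. By Lemma \ref{lem:ortho}(i), we have $y_2^-\le|a_1|+2$ and $y_2^+\le|a_2|+2$. So \eqref{eq:budget} gives $\sum_{i\ge3}2\omega_{\alpha_i}\le2\rho+5<\delta\log g$, which forces $r=2$. It also gives
$$|a_1|\le y_2^-+2\rho+3,\qquad|a_2|\le y_2^++2\rho+3.$$
If $\alpha_2$ is regular, both reduced lengths are at most $3\rho+3$. Choosing $\alpha_1$ and applying Lemma \ref{lem:ortho}(iii) gives at most $Cge^{6\rho}$ candidates of type I. If $\alpha_2$ is irregular, choosing $\alpha_1$ and $\alpha_2$ and applying Lemma \ref{lem:ortho}(iv) gives at most $Cg^2e^{4\rho}$ candidates of type II.
\end{proof}

\subsection{From candidates to twists}

\begin{proof}[Proof of Proposition \ref{prop:twists}]
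We can assume $k\ge1$. We build a rooted tree whose nodes are irreducible varieties meeting $\B$. The root is $(\C^*)^k$.

Let $V$ be a node of positive dimension. The lengths of the inactive curves are the same for all $t\in V\cap\B$. List, with multiplicity, those of the primitive inactive curves up to the bound \eqref{eq:active} for some $\alpha\in U(V)$. Ask the question given by this list, and let $\ell^*$ be the answer. For each candidate $\gamma$, make every irreducible component of
$$V\cap\{f_\gamma=2\cosh(\ell^*/2)\}$$
that meets $\B$ a child of $V$. The children have smaller dimension, so the depth of the tree is at most $k$.

If $t\in V\cap\B$ and $\Lambda(X_t)=\Lambda$, then $\ell^*$ is the length of a shortest active curve of $X_t$. So $t$ lies in a child of $V$. Therefore every such $t$ is a node of dimension zero, and it only remains to count the nodes.

Each step of a branch has the type of the candidate used. We claim that a branch has at most $k_0$ steps of type III, and at most $k_0+b$ steps of type II or III.

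Let $J$ be any set of coordinates, and follow the dimension of the Zariski closure of the projection of $V$ to these coordinates. This dimension never increases along a branch. It drops at each step for which $f_\gamma|_V$ is a function of the coordinates in $J$, since a non-constant function on an irreducible variety becomes constant. So there are at most $|J|$ such steps. Taking for $J$ the irregular geodesics proves the first claim.

For the second, let $\mathcal R$ be the set of geodesics that occur as the regular crossing in a step of type II. Adding $\mathcal R$ to $J$ bounds the number of steps of type II or III by $k_0+|\mathcal R|$. Order $\mathcal R$ by first occurrence, and let $\gamma_\alpha$ be the candidate at the first occurrence of $\alpha$. The sets $U(V)$ decrease along the branch, so all later elements of $\mathcal R$ belong to $U(V)$ at that step. Hence $\gamma_\alpha$ crosses $\alpha$ once and crosses no later element of $\mathcal R$. The matrix of intersection numbers modulo $2$ is thus triangular and invertible. So $\mathcal R$ is independent in homology modulo $2$, and $|\mathcal R|\le b$.

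On $V$, after clearing denominators, the equation of a candidate is a polynomial of degree at most $C/\delta$. By B\'ezout's inequality, the components it cuts out have total degree at most $(C/\delta)\deg V$. Fix a sequence of types of length at most $k$. By Lemma \ref{lem:candidates} and the claim, the nodes reached by this sequence have total degree at most
$$(C/\delta)^k\cdot g^{(1+o(1))k}\cdot g^{k_0+b}\cdot g^{Ck_0/\delta}=g^{k+b+o(g)}.$$
There are at most $3^{k+1}$ sequences and $k\le3g$. This completes the proof.
\end{proof}

\section{Counting isometry types}\label{sec:iso}

For small pieces we use the method of \cite{Buser,Parlier} and select lengths one at a time.

\begin{lemma}\label{lem:small}
Fix the entries of $\Lambda(X)$ up to $L_g$. A small piece of $X$, of genus $h$ and with $j$ numbered boundary curves of prescribed lengths, has at most
$$C_D\,g^{(1+5\delta)(6h-6+2j)}$$
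possible isometry types.
\end{lemma}

\begin{proof}
By Bers' theorem \cite[Chapter 5]{Buser}, the double of the piece has a pants decomposition with lengths at most $C_D$. For large $g$, these curves cannot cross the collars of the boundary. So we get a pants decomposition of the piece, with $3h-3+j$ interior curves, and of one of at most $C_D$ topological types.

Let $\beta$ be an interior curve. In each adjacent pair of pants, take the simple orthogeodesic from $\beta$ to itself. If its length is $d$, the formula for right-angled pentagons gives $\sinh(d/2)\le C_D/\sinh(\ell_\beta/4)$. Since $\ell_\beta>g^{-\delta}$, we get $d\le2\delta\log g+C_D$. Join the two orthogeodesics along $\beta$, in a way fixed by the Fenchel--Nielsen marking. The resulting curve $\beta'$ crosses $\beta$ twice, in opposite directions, so it is primitive. It crosses no other pants curve. With the twist normalized to lie in $[0,\ell_\beta]$, its length is at most $4\delta\log g+C_D$.

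By Lemma \ref{lem:countcurves}, each $\beta$ and each $\beta'$ has at most $g^{1+5\delta}$ possible lengths. By Lemma \ref{lem:convex}, these lengths leave at most two values for each twist.
\end{proof}

\begin{proposition}\label{prop:list}
For every $\varepsilon>0$ there is $D$ such that the following holds for all sufficiently small $\delta$ and all large $g$. Let $\Lambda$ be a length spectrum of genus $g$ with $k$ entries in $(0,g^{-\delta}]$. Let $\mathcal Y$ be the set of cut surfaces of all $X\in\M_g$ whose spectrum agrees with $\Lambda$ up to $L_g$. Then
$$\sum_{Y\in\mathcal Y}g^{k+b(Y)}\le g^{2\varepsilon g+\min\{8g,\ 2g+(3D+4)(k+1)\}}.$$
\end{proposition}

\begin{proof}
Take $D$ from Proposition \ref{prop:large} with $\lambda=16$. That proposition applies to the set of entries of $\Lambda$ up to $L_g$, by Lemma \ref{lem:countcurves}. Fix a numbering of the boundary curves for each isometry type of piece. A breadth-first search orders the pieces as $Y_1,\dots,Y_s$ and selects a spanning tree of the pasting graph. Let $Y_i$ have genus $h_i$ and $k_i$ boundary curves, and put $\chi_i=2h_i-2+k_i$. There are at most $C^g$ possible lists $(h_i,k_i)$. Fix one, which also fixes $b$. The cut surface is then determined by the following choices.

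\begin{enumerate}
\item The large pieces. Proposition \ref{prop:large} gives at most $g^{\varepsilon g+\sum_{\rm large}\chi_i}$ choices.
\item The pairing. Mark each boundary curve as leading to the parent of its piece, to a child, or to neither. These marks determine the pairs in the spanning tree. The other $2b$ boundary curves can be paired in at most $(2b)^b$ ways. This gives at most $C^gg^b$ choices.
\item The lengths of the $k$ pairs. There are at most $k!\le C^gg^k$ choices.
\item The small pieces. We have $6h_i-6+2k_i\le3\chi_i$, so Lemma \ref{lem:small} gives at most $C_D^g\,g^{30\delta g+\sum_{\rm small}(6h_i-6+2k_i)}$ choices.
\end{enumerate}

Multiply these bounds together and by the weight $g^{k+b}$. For small $\delta$ and large $g$, the sum in the statement is at most $g^{2\varepsilon g}$ times the largest possible value of $g^\Sigma$, where
$$\Sigma=\sum_{\rm large}\chi_i+\sum_{\rm small}(6h_i-6+2k_i)+2k+2b.$$
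Now $2k+2b=2+\sum_i(2k_i-2)$. After distributing this sum among the pieces, a small piece contributes $6h_i+4k_i-8\le4\chi_i$. A large piece contributes $\chi_i+2k_i-2\le3\chi_i+2\le4\chi_i$. Since $\sum\chi_i=2g-2$, we obtain $\Sigma\le8g$.

We also have $s\le k+1$ and $b\le k$, and each term of the sum over small pieces is at most $3D$. Hence $\Sigma\le2g+(3D+4)(k+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count} and of the counting statement in Theorem \ref{thm:few}]
Apply Proposition \ref{prop:twists} to every $Y\in\mathcal Y$. By Proposition \ref{prop:list}, at most $g^{(8+3\varepsilon)g}$ surfaces have spectrum $\Lambda$ when $g$ is large. If $k\le\delta g$, and $\delta$ is chosen with $(3D+4)\delta\le\varepsilon$, the bound becomes $g^{(2+4\varepsilon)g}$. Since $\varepsilon$ is arbitrary, both statements follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:set}]
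A surface without short geodesics is its own unique piece. So the upper bound is Proposition \ref{prop:large} with $s=1$ and $\chi_1=2g-2$.

For the lower bound, fix a non-arithmetic surface $X_0=\Hyp/\Gamma_0$ of genus $2$. Let $E$ be the set of positive integer multiples of entries of $\Lambda(X_0)$ that are at most $L_g$. By Lemma \ref{lem:countcurves}, $|E|\le g^{15}$ for large $g$. Every cover of $X_0$ of degree $g-1$ has genus $g$, has systole at least that of $X_0$, and has all its lengths up to $L_g$ in $E$.

The number of subgroups of index $n$ in $\Gamma_0$ is asymptotic to $2n(n!)^2$ \cite{MP}. By Margulis' criterion \cite{Margulis}, $\Gamma_0$ has finite index $d$ in its commensurator in the isometry group of $\Hyp$. Two finite index subgroups that give isometric surfaces are conjugate in this commensurator. So each surface arises from at most $dn$ subgroups of index $n$. Taking $n=g-1$ gives at least $g^{(2-\varepsilon)g}$ surfaces.
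\end{proof}

\section{Interrogating a spectrum}\label{sec:questions}

The counting above can be carried out by asking questions. The last stage below is the elimination procedure of \cite{Parlier}.

\begin{proof}[Proof of Theorem \ref{thm:questions} and of the remaining statement in Theorem \ref{thm:few}]
Fix $\varepsilon$, and choose $D$ and $\delta$ as in the proof of Theorem \ref{thm:count}. First ask for the initial $g^{16}$ entries of $\Lambda$, each time listing the entries already found. By Lemma \ref{lem:countcurves}, this reveals $\Lambda$ up to $L_g$. So it determines the set $\mathcal Y$ of Proposition \ref{prop:list}.

Next run the procedure of Proposition \ref{prop:twists} for every $Y\in\mathcal Y$. Put
$$K=g^{o(g)}\sum_{Y\in\mathcal Y}g^{k+b(Y)}.$$
This stage uses at most $K$ questions. It produces at most $K$ surfaces, at least one of which has spectrum $\Lambda$.

Finally, suppose two surfaces on this list have different spectra. Ask the question whose list is the longest common initial segment of the two spectra. They predict different answers, so at least one of them can be discarded. After fewer than $K$ such questions, all remaining surfaces have the same spectrum, and it is $\Lambda$.

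We have asked at most $g^{16}+2K$ questions. Proposition \ref{prop:list} now gives both bounds.
\end{proof}

\appendix
\section{Appendix: entropy and growth in $\SL(\R)$}\label{app}

Here we prove Theorem \ref{thm:connections}. We write $H$ for Shannon entropy and $I$ for mutual information. In this appendix, logarithms and entropies are taken in base $R$, and we set $\theta=\log_R2$. A variable with at most $R$ values thus has entropy at most $1$.

\subsection{The entropy of a product}

A \emph{pencil} is a set of the form
$$\Pi(x,y)=\{B\in\SL(\R):Bx=y\},\qquad x,y\in\PP^1(\C).$$

For $K\ge2$, a \emph{$K$-approximate group} is a finite symmetric set $\mathcal H$ containing the identity, such that $\mathcal H\mathcal H\subset\mathcal X\mathcal H$ for some symmetric set $\mathcal X$ with at most $K$ elements. We use two known results, in which $K\ge2$.

\begin{itemize}
\item \cite[Theorem 5.4]{Tao} Let $\mathcal A,\mathcal B$ be finite non-empty subsets of a group with $\|1_{\mathcal A}*1_{\mathcal B}\|_2^2\ge K^{-1}(|\mathcal A||\mathcal B|)^{3/2}$. Then some translate of a $K^C$-approximate group contains at least $K^{-C}|\mathcal B|$ elements of $\mathcal B$.
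\item \cite[Theorems 2.1 and 2.5]{BGT} A $K$-approximate group in $\SL(\C)$ is covered by $K^C$ cosets of an abelian subgroup. This goes back to \cite{EK,Chang,Helfgott}.
\end{itemize}

An abelian subgroup of $\SL(\C)$ fixes a point of $\PP^1(\C)$. So the real matrices in any of its translates lie in a single pencil. Combining the two results, there is an absolute $c_0\in(0,1)$ such that, for all finite non-empty $\mathcal A,\mathcal B\subset\SL(\R)$,
\begin{equation}\label{eq:energy}
\|1_{\mathcal A}*1_{\mathcal B}\|_2^2\le C(|\mathcal A||\mathcal B|)^{3/2}\Big(\max_\Pi\frac{|\mathcal B\cap\Pi|}{|\mathcal B|}\Big)^{c_0}.
\end{equation}

We need a version of this for random variables that are not quite independent.

\begin{lemma}\label{lem:flatten}
Let $\kappa\in(0,1)$, and let $R$ be large in terms of $\kappa$. Let $A$ and $B$ be random elements of $\SL(\R)$, each with at most $R$ values. Let $\Omega\subset\SL(\R)$ satisfy $\PP(B\in\Omega\cap\Pi)\le R^{-\kappa}$ for every pencil $\Pi$. Then
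$$H(AB)\ge\frac{H(A)+H(B)}2+\frac{c_0\kappa}2\,\PP(B\in\Omega)-2I(A;B)-2\theta.$$
\end{lemma}

\begin{proof}
Let $\phi$, $\psi$ and $\xi$ be the laws of $A$, $B$ and $AB$, and put $\psi_0=\psi1_\Omega$. Young's inequality $\|f*f'\|_2\le\|f\|_{4/3}\|f'\|_{4/3}$ gives $\|\phi^{3/4}*\psi^{3/4}\|_2\le1$. We claim that
\begin{equation}\label{eq:young}
\|\phi^{3/4}*\psi_0^{3/4}\|_2\le R^{-c_0\kappa/4}.
\end{equation}

The atoms of mass at most $R^{-3}$ have total mass at most $R^{-2}$ in each of $\phi$ and $\psi_0$. By Young's inequality, they contribute at most $2R^{-3/2}$ to the norm. Split the other atoms into at most $C\log_2R$ dyadic level sets for each function. Suppose that $a/2<\phi\le a$ on $\mathcal A$ and $b/2<\psi_0\le b$ on $\mathcal B$. Then
$$a|\mathcal A|\le2,\qquad b|\mathcal B|\le2,\qquad b|\mathcal B\cap\Pi|\le2R^{-\kappa}.$$
So \eqref{eq:energy} gives $(ab)^{3/2}\|1_{\mathcal A}*1_{\mathcal B}\|_2^2\le CR^{-c_0\kappa}$. Summing the square roots over all pairs of level sets proves \eqref{eq:young} for large $R$.

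On the product of the supports of $\phi$ and $\psi$, define
$$\Phi(x,y)=\xi(xy)^{1/2}\big(\phi(x)\psi(y)\big)^{-1/4}R^{(c_0\kappa/4)1_\Omega(y)}.$$
Since $\|\xi^{1/2}\|_2=1$, the Cauchy--Schwarz inequality and \eqref{eq:young} give $\sum_{x,y}\Phi(x,y)\phi(x)\psi(y)\le2$. Jensen's inequality, applied to the joint law of $A$ and $B$, gives
$$\E\log\Phi(A,B)-I(A;B)\le\log\sum_{x,y}\Phi(x,y)\phi(x)\psi(y)\le\theta.$$
On the other hand,
$$\E\log\Phi(A,B)=-\tfrac12H(AB)+\tfrac14\big(H(A)+H(B)\big)+\tfrac{c_0\kappa}4\PP(B\in\Omega).$$
The lemma follows.
\end{proof}

\subsection{Random walks}

Let $\G$ and $S$ be as in Theorem \ref{thm:connections}, with $m=2^{\sigma+1}$ for an integer $\sigma\ge1$ to be chosen. A random walk on $\G$ leaves each vertex along a uniformly chosen oriented edge. It is \emph{stationary} if its first edge is uniform among all $2n$ oriented edges. Subwalks and reversals of stationary walks are stationary. A \emph{probe} at a vertex consists of three independent walks of $m$ edges starting there.

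Let $M$ be a random element of $S$ with law $\mu$, independent of all walks. Entropies always refer to the randomness of $M$, with the walks held fixed, and $\E$ then averages over the walks. For a stationary walk $q$ of $l$ edges, let $\mathcal W$ be the list of matrices on the edges of a probe at its initial vertex, chosen independently given that vertex. Set
$$f(l)=\E H(M_q)\in[0,1],\qquad \iota(l)=\E I(M_q;\mathcal W),\qquad \iota=\sum_{l=1}^m\iota(l).$$

Reversing an initial part of a walk of the probe, and following it by $q$, gives a stationary walk. So, for consecutive segments $p,q$ of a stationary walk, each with at most $m$ edges,
\begin{equation}\label{eq:consecutive}
\E I(M_q;M_p)\le\iota.
\end{equation}

\begin{lemma}\label{lem:key}
Let $\kappa\in(0,1)$, and let $R$ be large in terms of $\kappa$. For every law $\mu$ on $S$,
$$f(1)\le3\kappa+\frac C\kappa\Big(\frac1\sigma+\iota+\frac vn+\theta\Big).$$
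\end{lemma}

\begin{proof}
Since $0\le f\le1$, there is $l\in\{2,4,\dots,2^\sigma\}$ with $f(2l)-f(l)\le1/\sigma$.

For each path $p$ of $l$ edges, choose pencils $\Pi_j=\Pi(x_j,y_j)$, for $j=1,2,\dots$, as long as it is possible to have
$$\PP\Big(M_p\in\Pi_j\setminus\bigcup_{i<j}\Pi_i\Big)\ge R^{-\kappa}.$$
At most $R^\kappa$ pencils are chosen. Let $J_p$ be the index of the first one containing $M_p$, and set $J_p=0$ if there is none. Then $H(J_p)\le\kappa+\theta$. Put $y_0=\infty$, and let $\zeta_p=y_{J_p}$. This is a random point of $\PP^1(\C)$, determined by $J_p$ and hence by $M_p$.

Let $pq'$ be a stationary walk in which $p$ and $q'$ have $l$ edges each. Write $A=M_{q'}$, $B=M_p$ and $J=J_p$.

\medskip
\noindent{\it Step 1: $B$ usually lies in a chosen pencil.}
Apply Lemma \ref{lem:flatten}, with $\Omega$ the complement of the chosen pencils, and average over the walk. By \eqref{eq:consecutive}, the number $\pi=\E\,\PP(J=0)$ satisfies
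\begin{equation}\label{eq:one}
\pi\le\frac2{c_0\kappa}\Big(\frac1\sigma+2\iota+2\theta\Big).
\end{equation}

\medskip
\noindent{\it Step 2: $A\zeta_p$ has little entropy.}
On the event $J=j\ge1$, we have $ABx_j=Ay_j$. So $Ay_j$ is a function of $AB$, as well as of $A$. Therefore
\begin{align*}
H(AB\mid J=j)&=H(Ay_j\mid J=j)+H(AB\mid Ay_j,J=j)\\
&\ge H(Ay_j\mid J=j)+H(B\mid A,J=j).
\end{align*}
For $j=0$, we have $H(AB\mid J=0)\ge H(B\mid A,J=0)$ and $H(Ay_0\mid J=0)\le1$. Summing over $j$,
$$H(AB)\ge H(A\zeta_p\mid J)-\PP(J=0)+H(B)-I(A;B)-H(J).$$
Averaging over the walk gives
\begin{equation}\label{eq:two}
\E H(M_{q'}\zeta_p\mid J_p)\le\frac1\sigma+\pi+\iota+\kappa+\theta.
\end{equation}

\medskip
\noindent{\it Step 3: three points determine a matrix.}
Let $q$ be a stationary walk of $l-1$ edges. Reverse the first $l+1$ edges of each walk of a probe at its initial vertex. This gives three paths $p_ae_a$, for $a=1,2,3$, that end at this vertex. Here $p_a$ has $l$ edges and $e_a$ is a single edge. Each pair $(p_a,e_aq)$ has the law of $(p,q')$. The points $\zeta'_a=M_{e_a}\zeta_{p_a}$ are determined by $\mathcal W$. If they are distinct, their images under $M_q$ determine $M_q$ up to sign. Hence
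$$H(M_q\mid\mathcal W)\le\sum_{a=1}^3H(M_{e_aq}\zeta_{p_a}\mid J_{p_a})+\theta+\PP(\text{two of the $\zeta_a'$ coincide}).$$

To bound the last term on average, fix $M\in S$, so that only the walks are random. For a vertex $u$, let $\nu_u$ be the law of $\zeta_p$ when $p$ is a reversed walk of $l$ edges ending at $u$. Let $\nu'_u$ be the law of $M_e\zeta_p$ when $pe$ is a reversed walk of $l+1$ edges ending at $u$. The edge $e_1$ is uniform. Given that $e_1$ goes from $u$ to $w$, the points $\zeta_{p_1}$ and $\zeta'_2$ are independent, with laws $\nu_u$ and $\nu'_w$.

Now draw independent points $z_u\sim\nu_u$ and $z'_u\sim\nu'_u$ at all vertices. The probability that $\zeta'_1=\zeta'_2$ equals the expected proportion of oriented edges $e$, from $u$ to $w$, with $M_ez_u=z'_w$. Since $M$ is non-elementary, taking $Z_u=\{z_u,z'_u\}$ shows that this proportion is at most $2v/n$. The same holds for the other two pairs. We conclude that
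\begin{equation}\label{eq:three}
f(l-1)\le3\,\E H(M_{q'}\zeta_p\mid J_p)+\iota+\theta+\frac{6v}n.
\end{equation}

Finally, for a path $pe$ with last edge $e$, we have $H(M_eM_p)\ge H(M_e\mid M_p)$. So \eqref{eq:consecutive} gives $f(1)\le f(l-1)+\iota$. Together with \eqref{eq:one}, \eqref{eq:two} and \eqref{eq:three}, this proves the lemma.
\end{proof}

\subsection{Removing correlations}

It remains to make $\iota$ small by revealing a small proportion of the edges.

\begin{proof}[Proof of Theorem \ref{thm:connections}]
Let $M$ be uniform on $S$, which is finite. A \emph{round} consists of an independent probe at every vertex, so it involves at most $3mv$ edges. Perform $T$ independent rounds. Let $P_j$ be the set of edges met in the first $j$ rounds, and let $M|_{P_j}$ be the list of their matrices. With $q_l$ an independent stationary walk of $l$ edges, put
$$h_j=\sum_{l=1}^m\E H\big(M_{q_l}\,\big|\,M|_{P_j}\big)\in[0,m].$$
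There is $j<T$ with $h_j-h_{j+1}\le m/T$.

Let $\mu$ be the conditional law of $M$ given $M|_{P_j}$. It is a random law on $S$, and we write $f_\mu$ and $\iota_\mu$ for the associated quantities. Round $j+1$ contains an independent probe at the initial vertex of $q_l$. Hence the average of $\iota_\mu$ is at most $h_j-h_{j+1}\le m/T$.

For each choice of $P_j$,
$$\log|S|=H(M)\le|P_j|+\sum_eH\big(M_e\,\big|\,M|_{P_j}\big),$$
where the sum runs over the $n$ edges. The average of this sum is $n$ times the average of $f_\mu(1)$. So Lemma \ref{lem:key} gives
$$\frac{\log|S|}n\le\frac{3mTv}n+3\kappa+\frac C\kappa\Big(\frac1\sigma+\frac mT+\frac vn+\theta\Big).$$
We can assume $\eta<1$, and we take $\kappa=\eta/6$. Then choose $\sigma$ large, which fixes $m$. Next choose $T$ large, and finally choose $D_0$ and $R_0$ large. The right side is then at most $\eta$, so $|S|\le R^{\eta n}$.
\end{proof}

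\end{document}
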